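\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the Pollaczek contour integral for the\\
fixed-cycle traffic-light queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fixed-cycle traffic-light (FCTL) queue models a lane controlled by a
signal with a fixed schedule. Boon, Janssen, van Leeuwaarden and Timmerman
expressed the generating function of its steady-state overflow as the
exponential of a contour integral. Their formula does not involve the roots of
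the characteristic equation, but its proof goes through a product over these
roots and an integration around a branch cut. We give a short, self-contained
proof that needs neither. The logarithm of the balance equation has two unknown
terms. The contour integral recovers one of them by Cauchy's formula and turns
the other into an exact differential. The formula is obtained on its full
range, and the method extends to the generalized FCTL queues of Oblakova et al.
\end{abstract}

\section{Introduction}

The fixed-cycle traffic-light (FCTL) queue describes one lane of an
intersection with a pretimed signal \cite{darroch,vL}. Time is slotted, and a
cycle has $g\ge1$ green slots and $r$ red slots, $c=g+r$ in total. The numbers
of vehicles arriving in different slots are independent copies of a random
variable $Y$. In a red slot all arrivals join the queue. In a green slot that
starts with a non-empty queue, one vehicle leaves and the arrivals join. The
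remaining case is settled by the following rule.

\begin{definition}[FCTL assumption]
A queue that is empty at the start of a green slot is still empty at its end:
the arrivals of that slot cross without stopping.
\end{definition}

The overflow $X_{g,n}$ is the queue length at the end of the $n$th green
period. Darroch \cite{darroch} found the probability generating function (PGF)
of the steady-state overflow in terms of the complex roots of a characteristic
equation. Oblakova et al.~\cite{obl} removed the roots from the expression for
the mean by using a contour integral; see also their later work \cite{obl2}.
Boon, Janssen, van Leeuwaarden and Timmerman \cite{BJLT} obtained a contour
integral for the whole PGF, which they later used for heavy-traffic analysis
\cite{BJLT2}.

The proof in \cite{BJLT}, the only one we know of, starts from the solution in
terms of roots and converts it into an integral. The purpose of this paper is to
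derive the integral directly from the balance equation. Besides elementary
probability, the derivation uses Cauchy's formula, the argument principle and
the identity theorem.

\medskip
\noindent\textbf{Paper outline.} Section~\ref{sec:main} states the results and
compares the two proofs. The full proof of the main result,
Theorem~\ref{thm:main}, is in Subsections~\ref{sub:aux} and~\ref{sub:complete}.
Subsection~\ref{sub:ext} proves two supplements, on which
Theorem~\ref{thm:main} does not depend. Section~\ref{sec:con} concludes.

\section{Main results}\label{sec:main}

Subsection~\ref{sub:standard} fixes the notation and recalls the classical
solution. The contour integral is stated in Subsection~\ref{sub:fctl} and its
generalization in Subsection~\ref{sub:general}.

\subsection{Standard solution}\label{sub:standard}

Let $Y(z)=\E[z^Y]=\sum_{k\ge0}y_kz^k$ be analytic in $|z|<R$, where $R>1$, and
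put $A(z)=Y(z)^c$. We assume the stability condition $A'(1)<g$, which implies
$Y'(1)<1$ and hence $y_0>0$. The Markov chain $(X_{g,n})_{n\geq 0}$ then
converges in distribution, from any initial state, to its stationary law. We
write $X_g$ for a random variable with this law and $X_g(z)$ for its PGF.

The classical solution \cite{darroch,vL} is
\begin{equation}\label{eq:classical}
X_g(z)=\frac{(z-Y(z))\sum_{k=0}^{g-1}q_kz^kY(z)^{g-1-k}}{z^g-A(z)},
\end{equation}
where $q_k$ is the probability that the queue is empty after $k$ green slots.
The $q_k$ are usually computed from the zeros of $z^g-A(z)$ in $|z|\le1$. We
shall use neither \eqref{eq:classical} nor these zeros.

\subsection{Standard FCTL queue}\label{sub:fctl}

Let $t_0$ and $R_0$ be the smallest solutions in $(1,R)$ of $tY'(t)=Y(t)$ and
$A(t)=t^g$, respectively, each set equal to $R$ if there is no solution. Put
$\rho_0=\min\{t_0,R_0\}$. Since $Y'(1)<1$ and $A'(1)<g$, we have $\rho_0>1$ and
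\begin{equation}\label{eq:range}
tY'(t)<Y(t),\qquad A(t)<t^g,\qquad 1<t<\rho_0.
\end{equation}
Define the kernel
\begin{equation}\label{eq:K}
K(z,w)=\frac{zY'(z)-Y(z)}{z-Y(z)}\;\frac{w-Y(w)}{zY(w)-wY(z)}.
\end{equation}

\begin{theorem}[Pollaczek integral for FCTL \cite{BJLT}]\label{thm:main}
For every $\rho\in(1,\rho_0)$,
\begin{equation}\label{eq:main}
X_g(w)=\exp\left(\frac1{2\pi i}\oint_{|z|=\rho}K(z,w)
\ln\left(1-\frac{A(z)}{z^g}\right)\d z\right),\qquad |w|<\rho,
\end{equation}
where $\ln$ is the principal logarithm.
\end{theorem}

With $\rho=1+\epsilon$, this is \cite[Theorem~1]{BJLT} for the whole range
$1+\epsilon<\min\{t_0,R_0\}$ established there. The same paper gives a second
form of the integral, proved for $w\in(1,\rho)$ and for $w$ near $[0,1]$. With
a suitable branch of the logarithm, that form also holds on the whole disk.

\begin{proposition}\label{prop:second}
For $|w|<\rho<\rho_0$ and $\rho>1$, the right-hand side of \eqref{eq:main}
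equals
\begin{equation}\label{eq:second}
\exp\left(\frac1{2\pi i}\oint_{|z|=\rho}
\log\left(\frac{wY(z)-zY(w)}{Y(z)-z}\right)
\frac{(z^g-A(z))'}{z^g-A(z)}\,\d z\right),
\end{equation}
where $\log$ is any branch that is continuous in $z$ on the circle. Such a
branch always exists. For $w$ in a neighborhood of $[0,\rho)$ the principal
branch can be used.
\end{proposition}

\noindent\textbf{Sketch of the proof.} Put $\varphi(z)=Y(z)/z$. The balance
equation for one cycle has the form
\[
X_g(z)\left(1-\frac{A(z)}{z^g}\right)=F(\varphi(z)),
\]
where $F$ is an unknown polynomial with positive real part in the unit disk.
This positivity allows us to take logarithms on $|z|=\rho$:
\[
\ln\left(1-\frac{A(z)}{z^g}\right)=\ln F(\varphi(z))-\ln X_g(z).
\]
We integrate against $K(z,w)$. The first term on the right is a function of
$\varphi(z)$ and contributes nothing. The second is analytic in $|z|\le\rho$,
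and the two poles of $K$ give $\ln X_g(w)-\ln X_g(1)=\ln X_g(w)$.

For comparison, the proof in \cite{BJLT} counts the zeros of $z^g-A(z)$ and
factorizes the numerator of \eqref{eq:classical} over them. It then locates the
branch cut $[1,w]$ of the logarithm in \eqref{eq:second} for real $w>1$, and
integrates around this cut, cancelling divergent terms at the pole $z=1$. A
second integration around the cut and an integration by parts lead to
\eqref{eq:main}. None of these steps is needed here. The two proofs share the
estimate \eqref{eq:Dpos} below and an analytic continuation in $w$.

\medskip
\noindent\textbf{Historical notes.} Taking logarithms and separating two unknown
factors by a Cauchy integral is the classical Wiener--Hopf method, applied to
the single-server queue by Smith \cite{smith}. Our contribution is to carry it
out for the FCTL queue, with one factor analytic in $z$ and the other in
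$\varphi(z)$. Treating $\varphi(z)$ as a variable is an idea of Oblakova et
al.~\cite{obl}. They showed that $\varphi$ is injective on the unit disk, and
\eqref{eq:Dpos} is essentially the estimate by which this was extended to a
larger disk in \cite[Section~4.1]{BJLT}. The balance equation is a rearrangement
of Darroch's formula; its form in terms of the time at which the queue empties
appears in Boon and van Leeuwaarden \cite[Section~3]{BvL}. The positivity of
$\Re F$ is the observation behind the Enestr\"om--Kakeya theorem. For reflected
random walks, the route through roots and a branch cut is followed by Janssen
and van Leeuwaarden \cite{JvL}. All the facts about the queue and about
$\varphi$ that enter our argument are proved in Section~\ref{sec:proof}.

\subsection{Generalized FCTL queues}\label{sub:general}

The variants of the FCTL queue introduced in \cite{obl} lead to expressions like
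\eqref{eq:classical} in which $A(z)$ need not be a power of $Y(z)$. The
following result covers them.

\begin{theorem}[Pollaczek integral for generalized FCTL queues]\label{thm:general}
Let $Y(z)$ and $A(z)$ be any PGFs that are analytic in $|z|<R$, $R>1$, with
$Y'(1)<1$ and $A'(1)<g$. Define $\rho_0$ and $K$ as above. Suppose that
$x_0,\dots,x_{g-1}$ are not all zero and that
\[
U(z)=\frac{(z-Y(z))\sum_{k=0}^{g-1}x_kz^kY(z)^{g-1-k}}{z^g-A(z)}
\]
has no pole in $|z|\le1$. Then $U(1)\ne0$, and for $1<\rho<\rho_0$ and
$|w|<\rho$ the ratio $U(w)/U(1)$ equals both the right-hand side of
\eqref{eq:main} and \eqref{eq:second}.
\end{theorem}

The function considered in \cite[Theorem~2]{BJLT} is $X(z)=U(z)\xi(z)/(z-Y(z))$,
with our $Y$ called $B$. There $X$ is bounded in the unit disk, $X(1)=1$, and
$\xi$ vanishes at $1$ but at no other zero of $z^g-A(z)$ in $|z|\le1$. Since the
zero at $1$ is simple, $U$ has no pole in $|z|\le 1$, and
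Theorem~\ref{thm:general} gives
\[
X(w)=\frac{U(w)}{U(1)}\,\frac{1-Y'(1)}{w-Y(w)}\,\frac{\xi(w)}{\xi'(1)}
\]
with $U(w)/U(1)$ equal to \eqref{eq:second}. This is the formula of that
theorem, with the branch of the logarithm read as in
Proposition~\ref{prop:second}.

\section{Proof of the contour-integral representation}\label{sec:proof}

Fix $\rho\in(1,\rho_0)$. All contour integrals are over the positively oriented
circle $\Gamma=\{|z|=\rho\}$, and $\ln$ is the principal logarithm. By
\eqref{eq:range}, the function $\varphi(t)=Y(t)/t$ decreases strictly on
$[1,\rho_0)$ from $\varphi(1)=1$. As $Y$ and $A$ have non-negative
coefficients,
\begin{equation}\label{eq:small}
|\varphi(z)|\le\varphi(|z|)<1,\qquad
\left|\frac{A(z)}{z^g}\right|\le\frac{A(|z|)}{|z|^g}<1,
\qquad 1<|z|<\rho_0.
\end{equation}

\subsection{Auxiliary results}\label{sub:aux}

The first lemma concerns the queue and the second the kernel.

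\begin{lemma}\label{lem:balance}
The PGF $X_g(z)$ is analytic in $|z|<\rho_0$. There is a polynomial $F$ with
$\Re F(s)>0$ for $|s|<1$ such that
\begin{equation}\label{eq:balance}
X_g(z)\left(1-\frac{A(z)}{z^g}\right)=F(\varphi(z)),\qquad z\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $P(z)$ be the PGF of one overflow and $\widetilde P(z)$ that of the next.
Compare the queue with a free copy that has the same arrivals and loses one
vehicle in every green slot, even if it becomes negative. The free copy ends the
next green period with generating function $P(z)A(z)/z^g$. The two agree unless
the queue is first empty after $k<g$ green slots; let $p_k$ be the probability
of this event. On this event the queue ends at $0$, while the free copy ends at
a sum of $g-k$ independent copies of $Y-1$. Hence
\begin{equation}\label{eq:cycle}
\widetilde P(z)=P(z)\frac{A(z)}{z^g}
+\sum_{k=0}^{g-1}p_k\bigl(1-\varphi(z)^{g-k}\bigr)
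\end{equation}
whenever $1<|z|<\rho_0$ and $P(|z|)<\infty$.

For $z=t\in(1,\rho_0)$ this gives $\widetilde P(t)\le\alpha P(t)+1$, where
$\alpha=A(t)/t^g<1$. Starting from an empty queue, we obtain
$\E[t^{X_{g,n}}]\le1/(1-\alpha)$ for all $n$, and so $X_g(t)<\infty$ by Fatou's
lemma. Thus $X_g(z)$ is analytic in $|z|<\rho_0$.

Taking $P=\widetilde P=X_g$ in \eqref{eq:cycle} gives \eqref{eq:balance} with
$F(s)=\sum_{k=0}^{g-1}p_k(1-s^{g-k})$. The $p_k$ are not all zero, because the
left-hand side of \eqref{eq:balance} is positive at $z=\rho$. Each $1-s^{g-k}$
has positive real part for $|s|<1$, and therefore so does $F(s)$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $f$ be analytic in a neighborhood of $|z|\le\rho$, and let $G$ be analytic
in $|s|<1$. Then, for $|w|<\rho$,
\begin{equation}\label{eq:project}
\frac1{2\pi i}\oint K(z,w)f(z)\,\d z=f(1)-f(w),\qquad
\oint K(z,w)\,G(\varphi(z))\,\d z=0.
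\end{equation}
\end{lemma}

\begin{proof}
Expanding $Y$ in its power series shows that
\begin{equation}\label{eq:D}
zY(w)-wY(z)=(z-w)D(z,w),\qquad
D(z,w)=y_0-\sum_{k\ge2}y_k\sum_{j=1}^{k-1}z^jw^{k-j}.
\end{equation}
For $|z|,|w|\le\rho$ we have, by \eqref{eq:range},
\begin{equation}\label{eq:Dpos}
\Re D(z,w)\ge y_0-\sum_{k\ge2}(k-1)y_k\rho^k=Y(\rho)-\rho Y'(\rho)>0.
\end{equation}
In particular, the denominators in \eqref{eq:K} do not vanish for $z\in\Gamma$
and $|w|<\rho$, so both integrals are analytic in $|w|<\rho$. It therefore
suffices to consider small $w\ne0$. Since $y_0>0$, we may assume that
$|\varphi(w)|>1$.

Using $\varphi'(z)=(zY'(z)-Y(z))/z^2$, we can write \eqref{eq:K} as
\begin{equation}\label{eq:Kphi}
K(z,w)=\frac{\varphi'(z)}{\varphi(z)-1}
-\frac{\varphi'(z)}{\varphi(z)-\varphi(w)}.
\end{equation}
By \eqref{eq:D}, $\varphi(z)-\varphi(w)=(w-z)D(z,w)/(zw)$. Taking logarithmic
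derivatives in $z$ of this identity and of its case $w=1$, we find
\begin{equation}\label{eq:Kz}
K(z,w)=\frac1{z-1}-\frac1{z-w}
+\frac{\partial_zD(z,1)}{D(z,1)}-\frac{\partial_zD(z,w)}{D(z,w)}.
\end{equation}
The last two terms are analytic in $|z|\le\rho$ by \eqref{eq:Dpos}, so Cauchy's
formula gives the first identity in \eqref{eq:project}.

For the second, note that
$G(s)\bigl[(s-1)^{-1}-(s-\varphi(w))^{-1}\bigr]$ is analytic in $|s|<1$ and so
has a primitive $H$ there. By \eqref{eq:small} and \eqref{eq:Kphi}, the
integrand is the derivative of $H(\varphi(z))$ along the closed curve $\Gamma$.
Its integral is zero.
\end{proof}

\subsection{Completion of the proof}\label{sub:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:balance} and \eqref{eq:small}, for $z\in\Gamma$ the value
$X_g(z)$ is the quotient of $F(\varphi(z))$ and $1-A(z)/z^g$, both of which have
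positive real part. Hence $X_g(z)\notin(-\infty,0]$ and
\begin{equation}\label{eq:logs}
\ln\left(1-\frac{A(z)}{z^g}\right)=\ln F(\varphi(z))-\ln X_g(z),
\qquad z\in\Gamma.
\end{equation}
The curve $X_g(\Gamma)$ avoids the ray $(-\infty,0]$, so it winds around no
point of that ray. By the argument principle, $X_g$ omits the ray on the whole
disk $|z|\le\rho$. We can therefore apply Lemma~\ref{lem:kernel} with
$f=\ln X_g$ and $G=\ln F$, and \eqref{eq:logs} gives
\[
\frac1{2\pi i}\oint K(z,w)\ln\left(1-\frac{A(z)}{z^g}\right)\d z
=\ln X_g(w)-\ln X_g(1)=\ln X_g(w),\qquad |w|<\rho.\qedhere
\]
\end{proof}

\subsection{The second integral and the generalized queues}\label{sub:ext}

The bounds \eqref{eq:small} and Lemma~\ref{lem:kernel} do not use the relation
$A=Y^c$, and neither do the next two proofs.

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Let $Q(z,w)$ be the argument of the logarithm in \eqref{eq:second}. By
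\eqref{eq:D} and \eqref{eq:Dpos},
\[
L(z)=\ln(1-w/z)-\ln(1-1/z)+\ln D(z,w)-\ln D(z,1)
\]
is a continuous logarithm of $Q$ on $\Gamma$. Identity \eqref{eq:Kz} extends
analytically to all $|w|<\rho$ and shows that $L'=-K$. Also
$\oint L(z)\,\d z/z=0$, because the first two terms of $L$ contain only negative
powers of $z$ and $D(0,w)=D(0,1)=y_0$. Now substitute
\[
\frac{(z^g-A(z))'}{z^g-A(z)}
=\frac gz+\frac{\d}{\d z}\ln\left(1-\frac{A(z)}{z^g}\right)
\]
in \eqref{eq:second} and integrate by parts. This gives the right-hand side of
\eqref{eq:main}. Any other continuous branch equals $L+2\pi im$ for an integer
$m$, which changes the exponent by $2\pi img$.

Finally, for $0\le w<\rho$ we have $\rho Y(w)-wY(\rho)=(\rho-w)D(\rho,w)>0$, so
$|w\varphi(z)|<Y(w)$ on $\Gamma$. Thus $Q=(Y(w)-w\varphi(z))/(1-\varphi(z))$ is
a quotient of two numbers with positive real part, and its principal logarithm
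is continuous on $\Gamma$. By compactness this remains true for nearby $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:small}, $U$ is analytic in $|z|<\rho_0$. Factorizing the non-zero
polynomial $(1-s)\sum_kx_ks^{g-1-k}$ as $C\prod_j(s-a_j)$, we have
\begin{equation}\label{eq:genbalance}
U(z)\left(1-\frac{A(z)}{z^g}\right)=C\prod_j(\varphi(z)-a_j).
\end{equation}
The integrand in \eqref{eq:main} is analytic in $\max\{1,|w|\}<|z|<\rho_0$, so
after increasing $\rho$ slightly we may assume that $U$ has no zero on $\Gamma$.

Consider winding numbers around $0$ along $\Gamma$. That of $U$ is non-negative,
and that of $1-A(z)/z^g$ is zero. That of $\varphi-a_j$ is non-positive, since
in $|z|<\rho$ the function $\varphi$ has one simple pole and, by \eqref{eq:D}
and \eqref{eq:Dpos}, takes each value at most once, counting multiplicity. By
\eqref{eq:genbalance}, all these winding numbers are zero. Hence $U$ has an
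analytic logarithm $f$ on $|z|\le\rho$, each $\varphi-a_j$ has an analytic
logarithm $\ell_j$ near $\Gamma$, and
\[
\ln\left(1-\frac{A(z)}{z^g}\right)=\text{constant}+\sum_j\ell_j(z)-f(z),
\qquad z\in\Gamma.
\]
By Lemma~\ref{lem:kernel} and Proposition~\ref{prop:second}, it remains to show
that $\oint K(z,w)\ell_j(z)\,\d z=0$. As before, we may assume
$|\varphi(w)|>1$. Let $H$ be a primitive of $(s-1)^{-1}-(s-\varphi(w))^{-1}$ in
$|s|<1$, chosen with $H(a_j)=0$ if $|a_j|<1$. Then $H(s)/(s-a_j)$ is analytic in
$|s|<1$ and has a primitive there. By \eqref{eq:Kphi} and integration by parts,
\[
\oint K(z,w)\ell_j(z)\,\d z
=-\oint\frac{H(\varphi(z))}{\varphi(z)-a_j}\,\varphi'(z)\,\d z=0.\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:con}

The Pollaczek integral for the FCTL queue follows from the balance equation for
one cycle and from two ways of writing its kernel. In the variable $z$, the form
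\eqref{eq:Kz} shows that the kernel reproduces analytic functions up to sign and
normalization. In the variable $Y(z)/z$, the form \eqref{eq:Kphi} shows that it
annihilates the unknown boundary term. The roots of the characteristic equation
can thus be left out of the derivation as well as the final formula. For the
generalized queues, a count of winding numbers takes the place of the positivity
of the boundary term.

\end{document}
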